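# Primitive Elliptic Calabi-Yau Threefolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

In this paper a Calabi-Yau threefold is a non-singular complex projective threefold $X$ with $\omega_X\cong\mathcal O_X$ and $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. A *model* of $X$ is a normal projective variety birational to $X$, with canonical singularities and trivial dualizing sheaf. The non-singular models are the *minimal models*, and every model is a birational contraction of a minimal one [11], [12]. Write $X\succ X'$ if some model of $X$ can be smoothed to a minimal model of $X'$. Thus $X\succ X'$ means that one gets from $X$ to $X'$ by flops and a single extremal transition.

In [9], Gross proposed to organize Calabi-Yau threefolds by finding the ones at the bottom of this relation. He calls $X$ *primitive* if no birational contraction of $X$ smooths to a threefold in a different deformation class, and *birationally primitive* if all its minimal models are primitive. He gave evidence that, apart from those of Picard number one, such threefolds should be rare and should tend to be fibred. He suggested finding all the elliptic ones.

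The difficulty is to prove that a given threefold is primitive. The results of [9] concern contractions of a single extremal ray. Primitivity involves every face of the Kähler cone, and the contraction of a face can have complicated singularities and can destroy every fibration. Four elliptic candidates of large Picard number were left undecided in [9, Example 2.6] for this reason.

Here I carry out the classification. Call $X$ *elliptic* if some minimal model has a morphism onto a normal surface whose generic fibre is a genus one curve with a rational point. For a non-singular surface $S$, with $a\in H^0(-4K_S)$ and $b\in H^0(-6K_S)$, let $W(a,b)\to S$ be the Weierstrass model $y^2=x^3+ax+b$. Let $X_{\mathbf P^2}$ and $X_n$ denote minimal models of the general $W(a,b)$ over $\mathbf P^2$ and over the scroll $F_n$. The threefolds which matter are the following eight.

| | $X_{\mathbf P^2}$ | $X_0$ | $X_3$ | $X_5$ | $X_6$ | $X_7$ | $X_8$ | $X_{12}$ |
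|---|---|---|---|---|---|---|---|---|
| Picard number | 2 | 3 | 5 | 7 | 9 | 10 | 10 | 11 |
| chambers of the movable cone | 1 | 1 | 2 | 2 | 1 | 15 | 1 | 1 |

**Theorem 0.1.** *Every simply connected elliptic Calabi-Yau threefold $X$ satisfies $X\succ X'$ for some $X'$ in the table.*

The main result is that one can descend no further, even by leaving the class of fibred threefolds.

**Theorem 0.2.** *No singular model of a threefold in the table is smoothable.*

**Corollary 0.3.**

1. *Up to deformations and flops, there are exactly eight birationally primitive, simply connected, elliptic Calabi-Yau threefolds, namely those in the table.*
2. *Of the four candidates in [9, Example 2.6], $X_6$, $X_8$ and $X_{12}$ are primitive. The fourth, $X_4$, is not, although no contraction of a single extremal ray of $X_4$ is smoothable.*
3. *A birationally primitive Calabi-Yau threefold can have more than one minimal model.*
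4. *Every simply connected elliptic Calabi-Yau threefold is joined to the quintic by deformations, flops and at most five extremal transitions.*

Part (3) answers Question 2.5 of [9]. Part (2) shows that non-primitivity cannot always be detected on extremal rays, a possibility raised at the end of [9].

Some of the ingredients are old. The reduction to Weierstrass models over minimal surfaces goes back to Grassi [7] and Gross [8], and elliptic Calabi-Yau threefolds are known to be bounded [8], [5]. The $X_n$ were studied by Morrison and Vafa [15]. The passage from $X_4$ to $X_{\mathbf P^2}$ and the connectedness of elliptic threefolds are both familiar in F-theory; see [15] and the recent account in [1]. So Theorem 0.1 and Corollary 0.3(4) are precise forms of what physicists expect, and their proofs in §1 are short. As far as I know, Theorem 0.2 is new for the six threefolds of Picard number at least five, and so is the resulting classification. I do not settle the finiteness of Calabi-Yau threefolds in general, and I do not treat genus one fibrations without a rational section.

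The proof of Theorem 0.2 uses the K3 pencil on $X_n$ rather than the elliptic fibration. In §2 we show that the contraction of a rational curve with ample conormal sheaf creates no new deformations. In §3 we determine the movable cones. A multiplier ideal argument shows that, with two exceptions, every ray which destroys the K3 fibration does so by contracting such a curve. This reduces the problem to smoothings which preserve the fibration. In §4 we exclude these by counting the zeroes of periods of vanishing cycles.

## §1. Degenerations of Weierstrass Models.

We begin with a form of Propositions 3.1 and 3.2 of [9], which is now unconditional by [2].

**Lemma 1.1.** *Let $\mathcal Y\to(T,0)$ be a flat projective family over a non-singular curve. Suppose that the central fibre $Y$ is a model of $X$ and the general fibre is a model of a Calabi-Yau threefold. After a finite base change and shrinking $T$, there is a projective birational morphism $\mathcal Y'\to\mathcal Y$ such that the central fibre $Y'$ is a model of $X$, the general fibre $X'$ is a Calabi-Yau threefold, and $\rho(Y')=\rho(X')$. Every line bundle on $Y'$ or $X'$ has a multiple which extends to $\mathcal Y'$.*

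Proof. Make a base change so that the divisor classes and the crepant divisors of the geometric generic fibre are defined over $\mathbf C(T)$. By inversion of adjunction [13, 5.50], $(\mathcal Y,Y)$ is plt. Hence $\mathcal Y$ is canonical and no crepant divisor has its centre in $Y$.

Let $\mathcal Y'$ be a $\mathbf Q$-factorial terminalization [2]. Its central fibre is irreducible and $(\mathcal Y',Y')$ is plt, so $Y'$ is a model of $X$. Its geometric generic fibre is $\mathbf Q$-factorial and terminal, hence non-singular by [12].

Divisors on the generic fibre extend to $\mathbf Q$-Cartier divisors on $\mathcal Y'$, and restriction to $Y'$ is injective on numerical classes by the Hodge index theorem. Conversely, line bundles on $Y'$ deform because $H^2(\mathcal O_{Y'})=0$. So the Picard numbers agree. $\bullet$

To prove $X\succ X'$ it therefore suffices to deform some model of $X$ to some model of $X'$. Note also that a normal projective variety birational to $X$ with trivial dualizing sheaf is automatically a model. Indeed, the generator of that sheaf is the three-form $\Omega$ of $X$, which is regular on any resolution.

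**Proposition 1.2.** *Let $X$ be elliptic over a rational surface; this holds if $X$ is elliptic and simply connected. Then $X$ has a model $W(a,b)$ over $\mathbf P^2$ or over $F_n$ with $n\le12$.*

Proof. Let $X\to S_0$ be the fibration. Over the generic point of a curve in $S_0$, $X$ is the minimal regular model of its generic fibre. So there is a minimal Weierstrass equation with $\Omega=\eta\wedge dx/y$, where $\eta$ generates $\omega_{S_0}$ at that point. The expressions $a\eta^{-4}$ and $b\eta^{-6}$ are independent of choices, and define sections of $-4K_{S_0}$ and $-6K_{S_0}$.

These sections lift to the minimal resolution $S$ of $S_0$, since $-K_S$ is the pull-back of $-K_{S_0}$ plus an effective divisor. Now $q(S)=p_g(S)=0$ and $-12K_S$ is effective, so $S$ is rational or Enriques. It is rational if $X$ is simply connected.

Push $a$ and $b$ forward to a minimal rational surface. The resulting $W(a,b)$ is normal and has trivial dualizing sheaf, so it is a model. On $F_n$ with $n>12$, the sections $a$ and $b$ vanish to orders at least 4 and 6 along the negative section, and $W(a,b)$ would not be canonical. $\bullet$

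*Proof of Theorem 0.1.* Take the model given by Proposition 1.2. If the base is one of those in the table, deform $(a,b)$ to a general pair. (That the general pair has a non-singular minimal model is checked in §3.) If $n=1$, push forward to $\mathbf P^2$. If $n=2$, deform $F_2$ to $F_0$; the sections extend because $H^1(-kK_{F_2})=0$ for $k>0$.

If $9\le n\le11$, then $a$ and $b$ vanish to orders at least 4 and 5 along the negative section $\sigma$. The coefficient of $\sigma^5$ in $b$ is a binary form of degree $12-n>0$. At one of its zeroes $a$ and $b$ have multiplicities at least 4 and 6, so they lift to the blow-up of that point. Contracting the proper transform of the fibre gives a model over $F_{n+1}$. We continue until $n=12$.

If $n=4$, then $X$ has a model $y^2=x^3+ax+b$ of degree 36 in $\mathbf P(1,1,4,12,18)$. Passing to the even part of its coordinate ring presents it as the complete intersection
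$$q_0q_2-q_1^2=0,\qquad y^2=x^3+a(q,u)x+b(q,u)$$
in $\mathbf P(1,1,1,2,6,9)$. Replace the first equation by $q_0q_2-q_1^2=su$ and vary $a$ and $b$. For $s\ne0$ we can eliminate $u$. This gives a general hypersurface of degree 18 in $\mathbf P(1,1,1,6,9)$, which is a model of $X_{\mathbf P^2}$. $\bullet$

*Proof of Corollary 0.3(4).* On $F_0$ take $a=0$ and $b=\sigma^5\tau^5g$. Here $\sigma$ and $\tau$ define two disjoint sections, and $g$ defines a general bisection meeting each of them in twelve points. After blowing up these 24 points, the divisor of $b$ has non-singular support. The Weierstrass model then has two curves of $E_8$ singularities, and so has a crepant resolution $Z$. The blown-up surface maps to $\mathbf P^2$ and to each $F_n$ with $n\le12$. Hence $Z\succ X'$ for every $X'$ in the table.

Next blow up a point $p\in\mathbf P^4$, and then the proper transform of a line through $p$. The anticanonical system is free and big. A general member $Q$ resolves a quintic which is triple at $p$ and double along the line. Projection from the line fibres $Q$ in plane cubics over $\mathbf P^2$, and $p$ gives a rational section. By the preceding proof, $Q\succ X''$ for some $X''$ in the table. The required chain is
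$$X\succ X'\prec Z\succ X''\prec Q\succ\text{quintic}.\qquad\bullet$$

## §2. Three Lemmas on Deformations.

The first lemma is well known; compare [9, Theorem 1.4] and [17].

**Lemma 2.1.** *Suppose that along a non-singular rational curve $\Gamma$, a model $Y$ is locally the product of an $A_m$ singularity and a disc. Then every deformation of $Y$ is formally locally trivial along $\Gamma$. In particular $Y$ is not smoothable.*

Proof. Write the local equation as $f=xy-z^{m+1}$, and let $w$ be a coordinate on $\Gamma$. The residue of $dx\,dy\,dz\,dw/f$ generates the trivial sheaf $\omega_Y$. It follows that $\mathcal Ext^1(\Omega^1_Y,\mathcal O_Y)$ is filtered along $\Gamma$ with quotients $\omega_\Gamma^{2},\dots,\omega_\Gamma^{m+1}$, spanned by $z^{m-1},\dots,1$. So it has no sections. If a deformation is locally trivial to some order, its failure to be so at the next order is a section of this sheaf. $\bullet$

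For the second lemma we use Schlessinger's method [16]. Let $\tilde U$ be a Cohen-Macaulay threefold germ, and let $G$ be a finite group acting freely off the origin. Étale covers of the punctured germ extend to infinitesimal thickenings, and $\tilde U$ has depth three. Hence every formal deformation of $\tilde U/G$ is the quotient of an equivariant deformation of $\tilde U$.

**Lemma 2.2.** *Let $\mu_k$ act on $\{xy=z^2\}\subset\mathbf C^4$ with weights $(1,1,1,-1)$ on $(x,y,z,w)$. If $k\ge3$, the quotient is not smoothable.*

Proof. An equivariant deformation has the form $xy-z^2=h(w,s)$ with $h$ of weight 2. Since $k\ge3$, we have $h(0,s)=0$. So the $s$-axis lies in the total space and is the fixed locus of $\mu_k$. By purity of the branch locus, the quotient is singular along it. $\bullet$

The third lemma extends Friedman's obstruction [6] to smoothing a single ordinary double point. Note that $Y_1$ is allowed to be singular along the contracted curve.

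**Lemma 2.3.** *Let $g:Y_1\to Y$ be a birational morphism of models, where $Y_1$ has hypersurface singularities. Suppose that the exceptional locus is a non-singular rational curve $\Gamma$, with ideal sheaf $\mathcal I$, and that $(\mathcal I/\mathcal I^2)(-1)$ is generated by global sections. Then every deformation of $Y$ over $\mathbf C[[s]]$ lifts to a deformation of $g$.*

Proof. Write $\Omega^1=\Omega^1_{Y_1}$ and $U=Y_1-\Gamma$. The sheaf $\Omega^1|_\Gamma$ is an extension of $\mathcal O_\Gamma(-2)$ by a quotient of $\mathcal I/\mathcal I^2$. For $j\ge1$, the sheaf $\mathcal I^j\Omega^1/\mathcal I^{j+1}\Omega^1$ is a quotient of $S^j(\mathcal I/\mathcal I^2)\otimes\Omega^1|_\Gamma$, so it has no $H^1$. Thus for all $j\ge1$,
$$H^1(\Omega^1/\mathcal I^j\Omega^1)\cong H^1(\Omega^1_\Gamma)=\mathbf C .$$
By Serre duality, $\mathrm{Ext}^2_\Gamma(\Omega^1,\mathcal O)=\varinjlim\mathrm{Ext}^2(\Omega^1/\mathcal I^j\Omega^1,\mathcal O)$ is one-dimensional. Consider the exact sequence
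$$\mathrm{Ext}^1(\Omega^1,\mathcal O)\to\mathrm{Ext}^1(\Omega^1_U,\mathcal O_U)\to\mathrm{Ext}^2_\Gamma(\Omega^1,\mathcal O)\xrightarrow{\ \iota\ }\mathrm{Ext}^2(\Omega^1,\mathcal O)\to\mathrm{Ext}^2(\Omega^1_U,\mathcal O_U).$$
The map $\iota$ is dual to the restriction $H^1(\Omega^1)\to H^1(\Omega^1_\Gamma)$, which is non-zero on $c_1(L)$ for $L$ ample. So the first arrow is surjective, and a non-zero element of the image of $\iota$ pairs non-trivially with $c_1(L)$.

A deformation of $Y$ restricts to one of $U$. Suppose we have extended the latter over $Y_1$ to order $k$. The obstruction $o$ to continuing this deformation of $Y_1$ to order $k+1$ vanishes on $U$, so it lies in the image of $\iota$.

On the other hand, $L$ extends to order $k$, because $H^2(\mathcal O_{Y_1})=0$. So $o$ is the image of the obstruction for the pair $(Y_1,L)$. That obstruction lies in $\mathrm{Ext}^2(\mathcal P,\mathcal O)$, where $0\to\Omega^1\to\mathcal P\to\mathcal O\to0$ is the extension with class $c_1(L)$. Therefore $o$ pairs to zero with $c_1(L)$, and so $o=0$.

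By surjectivity of the first arrow, we can choose the extension to order $k+1$ to agree with the given one on $U$. Finally, on both deformations the structure sheaf is the direct image of its restriction to $U$, so $g$ extends. $\bullet$

The formal families obtained in this way are projective, since ample line bundles deform. Using the Hilbert scheme, we may replace them by families over algebraic curves without changing the Picard number of a minimal model of the general fibre.

## §3. The Movable Cone of $X_n$.

Throughout this section $n\in\{3,5,6,7,8,12\}$ and $(a,b)$ is general. We start from the hypersurface
$$V=\{y^2=x^3+a(t_0,t_1,u)x+b(t_0,t_1,u)\}\subset\mathbf P(1,1,n,2n+4,3n+6).$$
By Bertini's theorem it is non-singular off the rational curve $\Lambda=\{t_0=t_1=0\}$. Write $Q_m$ for the quotient singularity $\frac1m(1,1,-2)$. The weights give the following singular points on $\Lambda$.

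| $n$ | 3 | 5 | 7 | 6 | 8 | 12 |
|---|---|---|---|---|---|---|
| points | $Q_5,Q_3,Q_3$ | $Q_7,P$ | $Q_9,P$ | $Q_8,Q_6,Q_6$ | $Q_{10},Q_8,Q_4$ | $Q_{14},Q_6,Q_4$ |

For even $n$, $V$ also has $A_1$ singularities along the rest of $\Lambda$. The point $P$ is $(0,0,1,0,0)$, where $V$ is the quotient by $\mu_n$ of
$$y^2=x^3+b_2(t_0,t_1)+\cdots\quad(n=5),\qquad y^2=x^3+t_0x+b_5(t_0,t_1)+\cdots\quad(n=7).$$
Here $b_d$ is a general form of degree $d$.

These covers are threefold singularities of types $A_2$ and $A_4$, and so are factorial. By Grothendieck's theorem [10, XI 3.14] the cone over $V$ is factorial for all six values of $n$. Thus the class group of $V$ is generated by the class $F$ of the pencil $(t_0:t_1)$.

**Lemma 3.1.** *For odd $n$, the singularities of $V$ are isolated and rigid.*

Proof. For $Q_m$ this is [16]. At $P$ we need the invariant part of $T^1$ of the cover to vanish. For $n=5$, $T^1$ has basis $1,x$, of weights $0,4$ modulo 5, while the equation has weight 2. For $n=7$ it has basis $1,t_1,t_1^2,t_1^3$, of weights $0,1,2,3$ modulo 7, while the equation has weight 5. $\bullet$

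We next construct a model $V^+$ on which the pencil is a morphism, together with a distinguished surface $E$ and a section $C\subset E$.

The toric crepant resolution of $Q_m$ has a chain of exceptional divisors, corresponding to the vectors $\frac1m(j,j,m-2j)$ for $1\le j\le m/2$. All but the last are $\mathbf P^1$-bundles over the $t$-line. The last is $\mathbf P^2$ if $m$ is odd, and lies over the $A_1$ curve if $m$ is even.

If $n$ is even, this gives a crepant resolution $V^+$ on which the pencil is free. Let $E\cong F_0$ be the divisor over $\Lambda$, and let $C$ be a fibre of $E\to\Lambda$.

If $n$ is odd, resolve the points $Q_m$ and make a weighted blow-up at $P$. The weights on $(t_0,t_1,x,y)$ are $\frac15(3,3,2,3)$ for $n=5$ and $\frac17(4,4,2,3)$ for $n=7$. This blow-up is crepant, and its exceptional divisor $E$ is a plane.

- For $n=5$, $E$ has coordinates $(t_0,t_1,y)$. The only remaining singularities of the threefold form a locally trivial $A_2$ curve along the conic $y^2=b_2$.
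- For $n=7$, $E$ has coordinates $(t_0,t_1,v)$ with $v=x^2$. The remaining singularities lie along the lines $v=0$ and $v+t_0=0$. Off the intersection of these lines they are locally trivial, of types $A_3$ and $A_1$.

The base scheme of the pencil is now the proper transform of $\Lambda$, which lies in the non-singular locus. By adjunction it is a $(-1,-1)$-curve of $F$-degree $-1$. It is the only $F$-negative curve, so it spans an extremal ray. Let $V^+$ be its flop and $C$ the flopped curve. Each plane meeting $\Lambda$ becomes an $F_1$ with negative section $C$. For $n=3$ there is no point $P$, and we set $E=C$.

Let $D_j$ be the crepant divisors over $V$, and let $B$ be their union on a terminal model. Then $F$ and the $D_j$ form a basis of its divisor classes. The pull-back of $\mathcal O_V(1)$ is
$$A=F+\sum\mu_jD_j,\qquad\text{with }\ \mu_j<\tfrac12\ \text{ for }D_j\ne E,\quad \mu_E\le\tfrac35.\tag{3.1.1}$$
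Indeed, over $Q_m$ the coefficients are $j/m$. Over $P$ we have $\mu_E=\frac35$ or $\frac47$, and the other coefficients are at most $\frac23\cdot\frac35$ or $\frac34\cdot\frac47$ respectively.

Call a model *fibred* if the pencil is a morphism $\pi$ to $\mathbf P^1$, and call a curve *vertical* if $\pi$ contracts it. Every fibre of $\pi$ is a K3 surface with du Val singularities. This is true for the Weierstrass model over $F_n$, and by inversion of adjunction it is preserved by crepant birational maps over $\mathbf P^1$.

On a general fibre, $B$ cuts out a section and a Kodaira fibre, and the complement of $B$ is affine. The dual graph of these curves is

- a triangle with a tail for $n=3$ (three of the curves are concurrent);
- $T_{3,3,4}$ for $n=5,6$;
- $T_{2,4,5}$ for $n=7,8$;
- $T_{2,3,7}$ for $n=12$.

In the last three cases $E$ gives the trivalent vertex. The arm coming from $Q_{n+2}$ will be called the *long arm*.

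**Lemma 3.2.** *Let $D=\phi F+\sum d_jD_j$ be a real class on a fibred terminal $\mathbf Q$-factorial model, non-negative on the vertical curves in $B$. Then all $d_j\ge0$ and $D$ is $\pi$-nef. If $D$ is big on the general fibre, then all $d_j>0$. If moreover $D$ is nef, then $\phi>0$ and $D$ is big.*

Proof. Each of the above graphs spans a hyperbolic lattice, and deleting any vertex leaves a negative semi-definite graph. So the vectors of the dual basis lie in the closed positive cone. The restriction of $D$ to the general fibre is a non-negative combination of these vectors, and $d_j$ is its product with one of them. This proves the assertions about $d_j$.

It follows that $D$ is non-negative on vertical curves outside $B$, and positive on them if all $d_j>0$. If $D$ is nef, its push-forward to $V$ gives $\phi\ge0$. Equality is excluded by the negativity lemma, as $D\neq0$. Then $D$ has positive coordinates in a basis of effective classes, so it is big. $\bullet$

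For $n\ne7$ the crepant resolution of $V^+$ is non-singular, and every $D_j$ on it is a $\mathbf P^1$-bundle. By Lemma 3.2 there are no vertical flops, so this is the only fibred minimal model. The map $\pi$ is smooth along $B$, except in the following *special fibres* for $n=5$ and $n=7$.

*The special fibres for $n=5$.* There are two, corresponding to the lines of the pencil tangent to the conic. At a point of tangency $V^+$ has equation $\xi\eta=(\zeta^2-t)^3$. On the minimal resolution of the fibre, the curves over $B$ form the graph $T_{2,4,5}$. Write it as a chain
$$\ell_4,\ \ell_3,\ \ell_2,\ \ell_1,\ c,\ m_1,\ m_2,\ m_3$$
with a curve $e$ attached to $c$. Here $\ell_1$ is the fibre of $E$. Resolving the $A_2$ curve of the threefold extracts $c$ and $m_2$. It leaves $e,m_1,m_3$ contracted to ordinary double points of the fibre.

*The special fibre for $n=7$.* This is $t_0=0$, where the Weierstrass equation is $y^2=x^3+w^5+txw^3+\cdots$. On the minimal resolution of the fibre, the curves over $B$ form the graph $T_{2,3,7}$. Write it as a chain
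$$\ell_6,\ \dots,\ \ell_1,\ c,\ m_1,\ m_2$$
with $e$ attached to $c$. On $V^+$ the curves $\ell_6,\dots,\ell_2$ survive. The curve $\ell_2$ is the fibre of $E$, and $C$ passes through $\ell_2\cap\ell_3$.

**Lemma 3.3.** *Let $n=7$. There are ten fibred terminal $\mathbf Q$-factorial models $X^\alpha$, one for each vertex $\alpha$ of $T_{2,3,7}$. They are non-singular, and have the following properties.*

*(a) In the special fibre of $X^\alpha$, the curve $\alpha$ is contracted and the other nine survive.*

*(b) A curve not adjacent to $\alpha$ sweeps out a $\mathbf P^1$-bundle. A curve $\beta$ adjacent to $\alpha$ is a $(-1,-1)$-curve, whose flop is $X^\beta$.*

*(c) $E\cong F_1$ for $\alpha=c,e,m_1,m_2$, and $E\cong F_0$ with fibre $c$ for $\alpha=\ell_2,\dots,\ell_6$. For $\alpha=\ell_1$, $E$ is $F_1$ blown up at a point off $C$, with reducible fibre $\ell_2\cup c$.*

Proof. The ten curves span a unimodular lattice. The nine $D_j$ span a sublattice of discriminant 2, whose orthogonal complement is generated by a root. On a $\mathbf Q$-factorial model a contracted curve is orthogonal to all the $D_j$. So at most one of the ten curves is contracted, and the threefold there has equation $\xi\eta+\zeta^2=t^k$.

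Suppose that no curve is contracted, or that $k\ge2$. Then the first order deformation of the $E_8$ point of the Weierstrass fibre lifts to its minimal resolution. Its class in $T^1$ therefore vanishes [3]. But this class is $xw^3\ne0$. This proves (a) and non-singularity.

A curve not adjacent to $\alpha$ has its class in the span of the $D_j$, so it deforms with the fibre. Contracting an adjacent curve $\beta$ is a small contraction which produces an $A_2$ point of the fibre. Since the small resolution is non-singular with one exceptional curve, the singular point of the threefold has the form $\xi\eta=\zeta(\zeta^2-t)$. This is an ordinary double point. Its two small resolutions induce the two partial resolutions of the $A_2$ point, which proves (b). Since the graph is a tree, there is exactly one model for each vertex.

The models dominating $V^+$ are those with $\alpha\in\{c,e,m_1,m_2,\ell_1\}$. For the first four, $E$ is a $\mathbf P^1$-bundle by (b), so it is $F_1$. The flop from $X^c$ to $X^{\ell_1}$ blows up the point $\ell_1\cap\ell_2$ of $E$. The next flop contracts $\ell_2\subset E$, giving $F_0$. The remaining flops are disjoint from $E$. $\bullet$

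Thus for $n\neq3$, on every fibred minimal model, the cone of curves of $E$ is generated by $C$ and vertical curves. The next lemma is the key to controlling all the other horizontal curves.

**Lemma 3.4.** *Let $X$ be a fibred minimal model, and let $D$ be a rational nef class which is big on the general fibre. Let $Y_1$ be the ample model of $D$ over $\mathbf P^1$, and let $\bar E\subset Y_1$ be the image of $E$. Then $\mathcal I_{\bar E}(mD-F)$ is generated by global sections for $m$ large and divisible.*

Proof. Write $D=\phi F+\sum d_jD_j$. By Lemma 3.2 all the coefficients are positive and $D$ is big, hence semi-ample. A general member of $|mD|$ is the proper transform of a member of $|\mathcal O_V(m\phi)|$. So $d_j\le\phi\mu_j$. Set
$$\Theta=\frac2\phi\sum d_jD_j .$$
By (3.1.1), the coefficient of $E$ in $\Theta$ is less than 2 and all the others are less than 1. For $n=3$, the three divisors through $C$ have coefficients summing to at most $\frac23+\frac23+\frac45<3$. In every case, the multiplier ideal $\mathcal J(\Theta)$ agrees on the general fibre either with $\mathcal I_E$ or with $\mathcal O_X$.

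Now $mD-2F-\Theta\equiv(m-2/\phi)D$ is nef and big for large $m$. Nadel vanishing [14, 9.4.8] gives $H^1(\mathcal J(\Theta)(mD-2F))=0$. Hence the bundle $\pi_*(\mathcal J(\Theta)(mD))$ on $\mathbf P^1$ has no $H^1$ after twisting by $-2$. That is, it is ample.

In the first case, $\pi_*(\mathcal I_E(mD))$ is the saturation of this bundle in $\pi_*\mathcal O(mD)$, and so is also ample. The lemma follows, since $\mathcal I_{\bar E}(mD)$ is relatively generated for large $m$. In the second case $\pi_*\mathcal O(mD)$ is ample. Then $D$ is ample on $Y_1$ and the lemma is clear. $\bullet$

**Proposition 3.5.** *(a) The minimal models are the fibred ones, together with the flop of $C$ on each fibred one where $C$ is a $(-1,-1)$-curve. Their nef cones are simplicial. Every extremal birational contraction contracts either a $(-1,-1)$-curve or a non-singular rational surface.*

*(b) There are classes $H$ and, for $n\ge6$, $G$, such that each edge of each nef cone is spanned by one of the following:*

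1. *the class $F$;*
2. *the class $A$, with $n$ odd;*
3. *a big class whose ample model is obtained from a fibred model by a contraction as in Lemma 2.3;*
4. *the class $H$, which is not big;*
5. *the class $G$.*

*(c) For $\lambda\ge0$, the ample model of $G+\lambda H$ has a singular point as in Lemma 2.2.*

Proof. (a) Let $X$ be fibred. Take a rational $\pi$-ample class, and add the multiple of $F$ which puts it on the boundary of the nef cone. The resulting class $D$ is big by Lemma 3.2. The nef cone is locally rational polyhedral inside the big cone [11], so $D$ is rational and contracts a horizontal curve. By Lemma 3.4 this curve lies in $E$, and hence $D.C=0$.

Therefore the nef cone of $X$ is cut out by $C$ and the vertical curves in $B$. It is simplicial. Its facets give vertical flops, contractions of $\mathbf P^1$-bundles, and the contraction of the class of $C$. The last is divisorial if $E\cong F_0$. Otherwise $X$ dominates $V^+$, and the flop of $C$ is a crepant resolution $X^-$ of $V$.

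On $X^-$, start with an ample class and subtract multiples of $A$ until the boundary of the nef cone is reached. This does not change degrees on curves in $B$. As in Lemma 3.2, the boundary class has positive coefficients, so it is big and can only contract the base curve $\Lambda$. Thus the nef cone of $X^-$ is spanned by $A$ and the facet it shares with $X$.

Its other facets correspond to the vertical extremal curves of $X$. A ruling of a $\mathbf P^1$-bundle gives a divisorial contraction. So does $\ell_2$ on $X^{\ell_1}$, since it becomes a ruling of $E\cong F_1$. Any other flopping curve is disjoint from $C$, so the two flops commute and we stay in our list. Any two minimal models are joined by flops, so the list is complete.

(b) By the above, an edge other than $A$ is an edge of the nef cone of a fibred $X$. Apart from $F$, it is spanned by a class $D$ with $D.C=0$ which is positive on exactly one extremal vertical curve. If that curve is the end of the long arm, we get a class $H$ which is not big. Otherwise $D$ is big on the general fibre, and hence big.

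In the latter case let $Y_1$ be as in Lemma 3.4, and let $g:Y_1\to Y$ be the contraction given by $D$. By that lemma, the exceptional locus of $g$ lies in $\bar E$. Also $Y_1$ has hypersurface singularities, because its fibres are du Val. There are three possibilities.

First, $\bar E$ may be a curve $\Gamma$. Then $\Gamma$ is a section with $D.\Gamma=0$. Restricting Lemma 3.4 to $\Gamma$ shows that $(\mathcal I_\Gamma/\mathcal I_\Gamma^2)(-1)$ is globally generated. This is case (3).

Second, $D|_E$ may be big. Then $g$ contracts only the image $\Gamma$ of the $(-1)$-curve $C\subset E$. Near $C$, the map $X\to Y_1$ contracts in each fibre a chain of curves from the long arm, and $E$ meets the end of this chain transversally. So $E\to\bar E$ is an isomorphism near $C$, and we have an exact sequence
$$\mathcal I_{\bar E}|_\Gamma\to\mathcal I_\Gamma/\mathcal I_\Gamma^2\to\mathcal O_\Gamma(1)\to0 .$$
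By Lemma 3.4 we are again in case (3).

Third, $D|_E$ may define a ruling of $E$ by sections. For even $n$ this means $D=A$ up to scale. For $n=7$ it means that $X=X^{\ell_i}$ for some $i$, and that $D$ is positive only on $c$. The flops between these six models are $D$-trivial, so we get a single ray. In either case we call the class $G$. In the same way, $H$ does not depend on the model.

(c) Work on a fibred model with $E\cong F_0$, taking $X^{\ell_2}$ if $n=7$. Both $G$ and $H$ are nef on it. Besides the long arm, there is a chain of $k-1\ge2$ $\mathbf P^1$-bundles attached to $E$, where $k=3,3,4,3$ for $n=6,7,8,12$. Form $g:Y_1\to Y$ for the class $G+\lambda H$. On $Y_1$ this chain is contracted to a locally trivial $A_{k-1}$ curve $\Gamma\subset\bar E$, and $\Gamma$ is a fibre of $g$.

The Weil divisor $\bar E+2F$ has degree zero on $\Gamma$ and generates the local class groups along $\Gamma$. So it has order $k$ in a neighbourhood of $\Gamma$. The associated $\mu_k$-cover is non-singular, and is étale off $\Gamma$. On it, the inverse image of $\bar E$ is a non-singular surface ruled over a disc, with normal degree $-2$ on the rulings. Contracting this surface gives $\{xy=z^2\}\times\{w\text{-disc}\}$.

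The group acts with weight 1 on the equation of the surface, and hence on $x,y,z$. It acts with weight $-1$ on $w$. This is the singularity of Lemma 2.2. $\bullet$

The Picard numbers and the numbers of chambers in the table of §0 can be read off from this description.

## §4. Non-smoothability.

We first deal with smoothings which preserve the K3 fibration.

**Proposition 4.1.** *Let $n\in\{3,5,6,7,8,12\}$ and let $Y$ be a fibred model of $X_n$. Suppose $\mathcal Y$ is a smoothing of $Y$ whose general fibre $X'$ has $\rho(X')=\rho(Y)$. Then $Y$ is non-singular.*

Proof. Since $H^2(\mathcal O_Y)=H^1(\mathcal O_Y(F))=0$, the fibration extends to a map $\mathcal Y\to\mathbf P^1\times\Delta$, where $\Delta$ is a small disc. Its fibres $Y_{t,s}$ are K3 surfaces with du Val singularities. Let $X\to Y$ be a crepant resolution. Suppose it is not an isomorphism, and let $Z\subset Y$ be a connected component of the image of the exceptional locus. By Lemma 3.2 the contracted curves lie in $B$.

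*Step 1. Periods.* Let $\Psi_t$ be the root system of the du Val points of $Y_{t,0}$ lying on $Z$. Outside the special fibres it is a fixed root system $\Phi$, possibly empty.

By simultaneous resolution [13, 4.28], the roots in $\Psi_t$ define homology classes on the minimal resolutions of all nearby fibres. These classes are well defined up to the Weyl group. Let $\Omega_s$ be a three-form on the fibre over $s\in\Delta$, holomorphic in $s$. Integrating $\Omega_s$ over such a class $v$ gives a many-valued one-form $p_v$ in $t$. Any Weyl-invariant polynomial in these periods is holomorphic in $(t,s)$.

The roots are orthogonal to the polarization. So for $s\ne0$ no root has identically vanishing period, since the general fibre of $X'$ is non-singular.

Remove small discs around the special values of $t$. On the remainder, $\delta=\prod_{v\in\Phi}p_v$ is a holomorphic section of $\omega_{\mathbf P^1}^{|\Phi|}$. Inside a disc we use instead the holomorphic product over $\Psi_t$. For small $s$, the two differ on the boundary circle by a non-vanishing factor, whose winding number can be computed at $s=0$.

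At $s=0$, the classes of the curves of $B$ on the general fibre have zero period. They span a sublattice of corank one in the lattice $T_{2,4,5}$ or $T_{2,3,7}$ of the special fibre. So the periods of all the other roots are proportional to one another. One of these roots is the vanishing cycle of an ordinary double point of the fibre at a non-singular point of $X$, and its period vanishes like $t^{1/2}$. Thus every root of $\Psi_t-\Phi$ contributes $\frac12$ to the winding number. Counting zeroes for small $s\ne0$ gives
$$-2|\Phi|+\tfrac12\sum_{t\ \mathrm{special}}\bigl(|\Psi_t|-|\Phi|\bigr)\ \ge\ 0.\tag{4.1.1}$$
This is already a contradiction if $\Psi_t=\Phi$ for all $t$. In particular we are done unless $n=5$ or $7$.

*Step 2. The case $n=5$.* The root system jumps only if $c$ or $m_2$ is contracted to $Z$. If $E$ is not contracted to $Z$, then $Z$ is a copy of the conic, carrying locally trivial $A_1$ or $A_2$ singularities. This contradicts Lemma 2.1.

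Otherwise both $\ell_1$ and $c$ are contracted. The graph of the special fibre then shows that $(\Phi,\Psi_t)$ is one of
$$(A_3,D_4),\ (D_4,D_5),\ (D_5,D_6),\ (D_6,D_7),\ (A_5,D_6),\ (E_6,E_7).$$
There are two special fibres, so (4.1.1) says $|\Psi_t|\ge3|\Phi|$. This fails in each case.

*Step 3. The case $n=7$.* Let $X=X^\alpha$. At the special fibre $\Psi=\Psi_t$ is irreducible, contains $\alpha$, and has rank $r\ge2$. Also $\Phi=\Psi\cap\alpha^\perp$. If $h$ is the Coxeter number, then $|\Psi|=rh$, and exactly $4h-6$ roots are not orthogonal to $\alpha$. So (4.1.1) becomes
$$2h-3\ge2h(r-4)+12 .$$
This fails for $r\ge5$. It also fails for $r=4$, where $h\le6$. Hence $\Psi=A_r$ with $r=2$ or $3$.

Write the roots as $v_i-v_j$, where $v_0+\dots+v_r=0$ and $\alpha=v_0-v_1$. We repeat the count of Step 1 with different invariants. Inside the disc we use $p_{v_0}\cdots p_{v_r}$. Outside it we use $p_{v_2}\cdots p_{v_r}$, which is well defined because $v_2,\dots,v_r$ lie in the rational span of the $D_j$ and are permuted by the Weyl group of $\Phi$.

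The number of zeroes would now be $1-2(r-1)<0$. So for $s\ne0$ some $v_i$ has identically vanishing period. There is only one such $v_i$, since no root has this property. Therefore this $v_i$ is invariant under the monodromy of $X'\to\mathbf P^1$.

By the global invariant cycle theorem, $v_i$ is the restriction of a class in $H^2(X',\mathbf Q)=\mathrm{Pic}(X')\otimes\mathbf Q$. Since $\rho(X')=\rho(Y)$, this class extends to $\mathcal Y$, and so it is orthogonal to all vanishing cycles. Hence $v_i^2=0$. This is impossible, as $\Psi$ is negative definite. $\bullet$

*Proof of Theorem 0.2.* The threefolds $X_{\mathbf P^2}$ and $X_0$ are non-singular Weierstrass models. Their nef cones are spanned by the pull-back of the nef cone of the base, together with the class $\Sigma-K_S$, where $\Sigma$ is the section. There are no flops.

The only singular model of $X_{\mathbf P^2}$ has the rigid point $\frac13(1,1,1)$. A singular model of $X_0$ contracts $\Sigma\cong F_0$ either to a curve or to a point. In the first case Lemma 2.1 applies. The second is obtained from the first by contracting a curve with conormal sheaf $\mathcal O(2)^{\oplus3}$. By Lemmas 2.3 and 2.1, a smoothing would then have a singular crepant birational model mapping onto its general fibre. This is impossible, since a non-singular variety admits no non-trivial crepant modification.

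Now let $X=X_n$ with $n\in\{3,5,6,7,8,12\}$, and suppose that a singular model $Y$ smooths to $X'$. Apply Lemma 1.1 to obtain $Y'\to Y$.

Suppose first that $Y'$ is non-singular. By Proposition 3.5(a), $Y'\to Y$ contracts a $(-1,-1)$-curve or a non-singular rational surface. Either of these has a normal bundle with no $H^1$, and so deforms to $X'$. There it has degree zero against the ample class coming from $Y$, which is absurd.

So $Y'$ is singular. Replacing $Y$ by $Y'$, we may assume
$$\rho(Y)=\rho(X')<\rho(X).$$
The nef cone of $Y$ is a face of the nef cone of a minimal model, so its edges appear in Proposition 3.5(b). If $D$ spans a big edge, then the sections of its multiples extend to the smoothing, by Kawamata-Viehweg vanishing. So the ample model of $D$ deforms to a model of $X'$. We go through the list.

If $F$ spans an edge, then $Y$ is fibred, contradicting Proposition 4.1.

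If $A$ spans an edge and $n$ is odd, then $V$ deforms to a model of $X'$. By Lemma 3.1 this model has the same singularities as $V$, and so it has $\rho(X)-1$ crepant divisors. This gives $\rho(X')\ge\rho(X)$, a contradiction.

If there is an edge of type (3), then by Lemma 2.3 a fibred model $Y_1$ deforms to a model of a Calabi-Yau threefold of Picard number $\rho(X')$. Lemma 1.1 now gives a smoothing of a fibred model $Y''\to Y_1$ in which the Picard number is constant and equal to $\rho(X')$. Since $\rho(X')<\rho(X)$, the model $Y''$ is singular. This again contradicts Proposition 4.1.

In the remaining case every edge is spanned by $G$ or $H$. As $H$ is not big, $Y$ is the ample model of $G+\lambda H$ for some $\lambda\ge0$. It is not smoothable, by Proposition 3.5(c) and Lemma 2.2. $\bullet$

*Proof of Corollary 0.3(1)–(3).* By Theorem 0.2 the eight threefolds are birationally primitive. By Theorem 0.1, every birationally primitive, simply connected, elliptic Calabi-Yau threefold has a minimal model deformation equivalent to a minimal model of one of them. The Picard numbers distinguish all but $X_7$ and $X_8$, and of these only the first admits a flop. This proves (1).

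For (3), $X_3$ has two minimal models, and only one of them has a morphism onto $\mathbf P^1$.

For (2), we saw in §1 that $X_4\succ X_{\mathbf P^2}$. By [9, Example 2.6], $X_4$ has Picard number 7 and a unique minimal model, so it is not primitive. By the same example, each of its extremal contractions collapses a minimal rational scroll to a curve. None of these is smoothable, by Lemma 2.1. $\bullet$

*Remark 4.2.* One can see where the proof of Theorem 0.2 breaks down for $X_4$. Its central surface $E$ carries four arms, and the three short ones consist of a single scroll each. In the notation of Proposition 3.5(c) they have $k=2$, which is exactly the case excluded from Lemma 2.2.
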